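# A short proof that Frobenius degenerations of preprojective algebras are flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplan proved that a flat Frobenius degeneration of a decorated Dynkin quiver induces a flat Frobenius degeneration of its preprojective algebra. His proof computes bases separately in types $B_n$, $C_n$, $F_4$ and $G_2$. We replace these computations by one induction on path length. The induction works for every decorated quiver over every field, so it also proves Kaplan's flatness conjecture and his conjectured formula for the Hilbert series.

## 1. Introduction

### Definitions

We follow [K]. Let $k$ be a field and $Q$ a finite quiver with double $\overline Q$. An algebra over a commutative ring $R$ is *Frobenius* if it is free of finite rank and has a linear form $\lambda$ such that the pairing $\lambda(ab)$ is perfect. The form is *symmetric* if $\lambda(ab)=\lambda(ba)$.

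A *decoration* $\mathcal D$ of $Q$ over $R$ assigns to each vertex a nonzero symmetric Frobenius $R$-algebra $(A_i,\lambda_i)$. It assigns to each arrow $\alpha:i\to j$ a bimodule of one of two types (Kaplan's condition (F)):

* for a *tensor arrow*, $M^\alpha=A_i\otimes_R A_j$;
* for an *identity arrow*, $(A_i,\lambda_i)=(A_j,\lambda_j)$ and $M^\alpha=A_i$.

The reverse arrow $\alpha^*$ has the same type as $\alpha$. For $\beta:i\to j$ in $\overline Q$, define $r_\beta\in M^\beta\otimes_{A_j}M^{\beta^*}$ by
$$
r_\beta=\sum_l (c_l\otimes1)\otimes(1\otimes c^l)\quad\text{(tensor arrow)},\qquad r_\beta=1\otimes 1\quad\text{(identity arrow)}.
$$
Here $(c_l)$ and $(c^l)$ are bases of $A_i$ with $\lambda_i(c_lc^m)=\delta_{lm}$. Put
$$
A=\prod_iA_i,\qquad M=\bigoplus_{\beta\in\overline Q_1}M^\beta,\qquad r=\sum_{\alpha\in Q_1}(r_\alpha-r_{\alpha^*}).
$$
The *preprojective algebra* is $\Pi=\Pi(\mathcal D)=T_A(M)/(r)$, graded by tensor degree.

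Let $e_i$ be the identity of $A_i$. Over a field, put $d_i=\dim A_i$ and define matrices
$$
D=\operatorname{diag}(d_i),\qquad G_{ij}=\frac{\dim e_iMe_j}{d_i}.
$$
The decoration is *Dynkin* if its symmetrized Cartan matrix $D(2-G)$ is positive definite.

A *flat Frobenius degeneration* from a $k$-algebra $S$ to a $k$-algebra $S'$ is a Frobenius $k[[t]]$-algebra with generic fibre isomorphic to $S\otimes_k k((t))$ and special fibre isomorphic to $S'$. Likewise, a flat Frobenius degeneration from $\mathcal D$ to $\mathcal D'$ is a decoration over $k[[t]]$ with fibres isomorphic to $\mathcal D\otimes_k k((t))$ and $\mathcal D'$. An isomorphism of decorations consists of algebra isomorphisms at the vertices and compatible bimodule isomorphisms at the arrows. As in [K], it need not preserve the forms.

### Results

**Theorem A** (Kaplan [K, §4.3]). *Let $\mathcal D$ be a Dynkin decoration with a flat Frobenius degeneration to $\mathcal D'$. Then $\Pi(\mathcal D)$ and $\Pi(\mathcal D')$ are Frobenius algebras, and $\Pi(\mathcal D)$ has a flat Frobenius degeneration to $\Pi(\mathcal D')$.*

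Our proof also gives the two conjectures of [K, §4.3]. Write $H(z)=\sum_nH_nz^n$, where $(H_n)_{ij}=\dim e_i\Pi_ne_j$.

**Theorem B.** *For every decoration over a field, $H(z)$ depends only on $D$ and $G$. In particular, it is preserved by flat Frobenius degenerations. If $Q$ is connected, then*
$$
H(z)=\begin{cases}(1+z^{N+2}\Sigma)\,D\,(1-Gz+z^2)^{-1}&\text{in the Dynkin case},\\ D\,(1-Gz+z^2)^{-1}&\text{otherwise}.\end{cases}
$$
*Here $N$ is the top degree of $\Pi$, and $\Sigma$ is the matrix of the Nakayama permutation of the $e_i$.*

### Previous work

Kaplan reduces Theorem A to the most degenerate decorations of types $B_n$, $C_n$, $F_4$ and $G_2$. He constructs explicit spanning sets for each type, using the Diamond Lemma in three of them, and compares their sizes with the known dimensions of ADE preprojective algebras. The Frobenius property is read off from the resulting bases. Earlier, de Thanhoffer de Völcsey and Presotto [TP] had proved flatness for commutative decorations of folded type $\widetilde D_4$.

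For vertex algebras $k[x]/(x^c)$, Geiss, Leclerc and Schröer [GLS] describe $\Pi$ as a sum of preprojective modules and prove self-injectivity in Dynkin type. Fujita and Murakami [FM] relate its graded dimensions to deformed Cartan matrices. This gives a second route to Kaplan's four cases, through reflection functors, Coxeter functors and the Auslander–Reiten translation. Li and Ye [LY] and Külshammer [Kü] extend parts of that theory to more general vertex algebras.

For ordinary quivers the Hilbert series is known from [BBK, MOV, EE, Mi]. For semisimple $A$, see [S, Hu].

### What is new

The proof below uses no bases of $\Pi$, no reduction to special decorations and no Auslander–Reiten theory. It assumes nothing about ordinary preprojective algebras. To my knowledge, Theorem B is new in this generality.

The main idea is to prove freeness over the vertex algebras *on both sides at once*. Freeness on the left makes a standard sequence of right modules exact, and that exactness gives freeness on the right in the next degree.

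Several ingredients are familiar. The sequence (1) below is the usual Koszul or Euler sequence [BBK, CN]. Lemma 1 adapts the argument that reflection functors preserve endomorphism rings [BGP]. The Chebyshev recursion (3) is well known for semisimple $A$ [MOV, Hu].

We use only these textbook facts:

* Frobenius algebras over a field are self-injective;
* the Krull–Schmidt and Perron–Frobenius theorems;
* the structure of finitely generated $k[[t]]$-modules;
* a connected Dynkin diagram is a tree with at most one multiple bond [Hum, §11.4].

The last is needed only to compare different presentations of a decoration. For completeness, Section 6 gives a condensed proof of Kaplan's other theorem, on the moment map.

## 2. The induction

In Sections 2 and 3 we work over a field. We use only that the $A_i$ are Frobenius and that $r$ has the following two properties.

**(P1)** $ar=ra$ for all $a\in A$.

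**(P2)** $r=\sum_{b\in B}b\otimes b^*$, where $B=\bigsqcup B_{ij}$, the set $B_{ij}$ is a basis of the right $A_j$-module $e_iMe_j$, and $(b^*)_{b\in B_{ij}}$ is a basis of the left $A_j$-module $e_jMe_i$.

Property (P2) is visible in the definition of $r$, with the signs absorbed into $b^*$. Property (P1) holds for each $r_\beta$. For a tensor arrow it is the identity $\sum ac_l\otimes c^l=\sum c_l\otimes c^la$, in which the coefficient of $c_m\otimes c^l$ on both sides is $\lambda_i(ac_lc^m)$.

Both properties are left–right symmetric, so everything we prove also applies to $\Pi^{\mathrm{op}}$. By (P2), $\dim e_iMe_j=\dim e_jMe_i$, so $\Pi^{\mathrm{op}}$ has the same matrix $G$.

Fix a vertex $i$ and write $P_n=e_i\Pi_n$, with $P_{-1}=0$. Let $J$ be the ideal $(r)$ of $T=T_A(M)$. By (P1), $J_{n+1}=J_nM+T_{n-1}r$. Hence for $n\ge0$ there is an exact sequence of right $A$-modules
$$
P_{n-1}\xrightarrow{\ \delta\ }P_n\otimes_AM\xrightarrow{\ \mathrm{mult}\ }P_{n+1}\longrightarrow0,\qquad \delta(x)=\sum_{b\in B}xb\otimes b^*. \tag{1}
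$$
By (P2), each element of the middle term is uniquely a sum $\sum y_b\otimes b^*$ with $y_b\in P_ne_j$ for $b\in B_{lj}$. We call the $y_b$ its *coordinates*. The coordinates of $\delta(x)$ are the products $xb$. Since $M=\sum bA$, we have
$$
\delta(x)=0\iff xM=0.
$$

**Lemma 1.** *Suppose that $\delta$ is injective on $P_m$ for all $m<n$. Then every right $A$-linear map $f:P_n\to P_n$ with $f(P_n)M=0$ is left multiplication by an element of $A_i$.*

*Proof.* Put $f_{n+1}=0$ and $f_n=f$. Descending from $m=n$ to $m=0$, we construct right $A$-linear maps $f_m:P_m\to P_m$ such that
$$
f_{m+1}(xy)=f_m(x)\,y\qquad(x\in P_m,\ y\in M). \tag{2}
$$
For $m=n$ this is the hypothesis on $f$.

Suppose (2) holds for some $m\geq1$. Then $f_m\otimes1$ preserves the kernel of $P_m\otimes_AM\to P_{m+1}$, and $\delta$ identifies this kernel with $P_{m-1}$. So we can define $f_{m-1}$ by $\delta f_{m-1}=(f_m\otimes1)\delta$. Comparing coordinates gives $f_{m-1}(x)b=f_m(xb)$ for all $b\in B$. As $M=\sum bA$, this is (2) for $m-1$.

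Finally, $f_0$ is an endomorphism of the right module $P_0=A_i$, so it is left multiplication by some $a\in A_i$. By (2) and $P_{m+1}=P_mM$, every $f_m$ is left multiplication by $a$. ∎

**Proposition 2.** *The following hold for all $n\ge0$ and all vertices $i,j$.*

* $(\mathrm F_n)$ *The space $e_i\Pi_ne_j$ is free as a left $A_i$-module and as a right $A_j$-module.*
* $(\mathrm I_n)$ *If $e_i\Pi_{n+1}\ne0$, then $\delta$ is injective on $e_i\Pi_n$.*

*Proof.* We treat $\Pi$ and $\Pi^{\mathrm{op}}$ simultaneously. Statement $(\mathrm F_0)$ is clear, and $(\mathrm F_1)$ is part of (P2). Assume $(\mathrm F_n)$, $(\mathrm F_{n+1})$, and $(\mathrm I_m)$ for all $m<n$. We prove $(\mathrm I_n)$ and $(\mathrm F_{n+2})$.

Fix $i$. If $P_{n+1}=0$, then $P_{n+2}=0$ and there is nothing to prove at $i$. Otherwise $P_0,\dots,P_{n+1}$ are all nonzero, so the hypothesis of Lemma 1 holds.

Suppose $0\ne x\in P_n$ and $xM=0$. We may assume $x=xe_j$ for some $j$. Then $P_ne_j$ is a nonzero free right $A_j$-module, so there is a right $A$-linear surjection $\varphi:P_n\to A_j$. By Lemma 1, the nonzero map $y\mapsto x\varphi(y)$ is left multiplication by some $a\in A_i$. Thus $a\neq0$, and
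$$
aP_{n+1}=aP_nM=xM=0.
$$
This is impossible, because $P_{n+1}$ is a nonzero free *left* $A_i$-module. So $(\mathrm I_n)$ holds.

Now (1) gives a short exact sequence of right $A_j$-modules
$$
0\to P_ne_j\to P_{n+1}\otimes_AMe_j\to P_{n+2}e_j\to0 .
$$
The first term is free. So is the second, since by $(\mathrm F_{n+1})$ it is a direct sum of copies of the modules $e_lMe_j$. As $A_j$ is self-injective, the sequence splits. By Krull–Schmidt, the third term is free.

The same argument for $\Pi^{\mathrm{op}}$ gives freeness on the left, which completes $(\mathrm F_{n+2})$. ∎

Let $p_n$ be the row vector $(\dim P_ne_j)_j$. Since $e_lMe_j$ is a free left $A_l$-module of rank $G_{lj}$, sequence (1) and Proposition 2 give, for $n\ge0$,
$$
p_{n+1}=\begin{cases}p_nG-p_{n-1}&\text{if }p_n\ne0,\\0&\text{if }p_n=0.\end{cases} \tag{3}
$$
Here $p_{-1}=0$ and $p_0$ is the $i$th row of $D$. This proves the following.

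**Corollary 3.** *The dimensions of the spaces $e_i\Pi_ne_j$ depend only on $D$ and $G$.*

## 3. The Frobenius property

Suppose $Q$ is connected. By Perron–Frobenius, there is a column vector $v$ with positive entries such that $Gv=\rho v$, where $\rho\ge0$ is the largest eigenvalue of $G$. Since $G$ is self-adjoint for the inner product defined by $D$, the decoration is Dynkin exactly when $\rho<2$.

**Proposition 4.** *For a Dynkin decoration, $\Pi$ is a finite-dimensional Frobenius algebra.*

*Proof.* The algebra $\Pi$ is a product over the components of $Q$, so assume $Q$ is connected.

*Step 1: all $e_i\Pi$ have the same top degree.* Write $\rho=2\cos\theta$ with $0<\theta\le\pi/2$. Let $N\geq 0$ be the least integer with $(N+2)\theta\ge\pi$. As long as $p_0,\dots,p_{n-1}$ are nonzero, (3) gives
$$
p_nv=\frac{\sin\big((n+1)\theta\big)}{\sin\theta}\;p_0v .
$$
The right side is positive for $0\le n\le N$ and nonpositive for $n=N+1$. The entries of $p_{N+1}$ are nonnegative, so $p_{N+1}=0$. Hence $\Pi_{N+1}=0$, and $e_i\Pi_N\ne0$ for every $i$. By symmetry, $\Pi_Ne_j\ne0$ for every $j$. Proposition 2 now gives
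$$
xM\ne0\quad\text{for all }0\ne x\in\Pi_n\text{ with }n<N. \tag{4}
$$

*Step 2: $\Pi_N\cong A$ as a right $A$-module.* Let $m_{ij}$ be the rank of the free right $A_j$-module $e_i\Pi_Ne_j$. Since $\Pi_NM=0$, Lemma 1 shows that every right $A$-linear endomorphism of $e_i\Pi_N$ is left multiplication by an element of $A_i$. Taking dimensions gives $\sum_jm_{ij}^2d_j\le d_i$. Summing over $i$,
$$
\sum_jd_j\sum_im_{ij}^2\ \le\ \sum_jd_j .
$$
Each inner sum is at least $1$, because $\Pi_Ne_j\ne0$. So each equals $1$, and $\Pi_Ne_j\cong A_j$ for all $j$.

*Step 3: the form.* Let $\Lambda$ be the composite
$$
\Pi\twoheadrightarrow\Pi_N\cong A\xrightarrow{\ \sum\lambda_i\ }k .
$$
Let $x\in\Pi$ have a nonzero component $x_n$ in degree $n$. By (4), $x_n\Pi_{N-n}$ is a nonzero right $A$-submodule of $\Pi_N\cong A$. A Frobenius form vanishes on no nonzero right ideal, so there is $y\in\Pi_{N-n}$ with $\Lambda(xy)=\Lambda(x_ny)\ne0$. Thus $\Lambda$ is a Frobenius form. ∎

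## 4. Proof of Theorem A

Isomorphisms of decorations need not preserve the forms, so we first check that this does not matter.

**Lemma 5.** *Isomorphic Dynkin decorations over a field have isomorphic preprojective algebras.*

*Proof.* Let $\phi_i$ be the isomorphisms at the vertices. Extend them to the tensor algebras as follows. On tensor arrows use $\phi_i\otimes\phi_j$. On an identity arrow $\alpha$, the given bimodule isomorphism sends $1$ to a unit $w$. Send $1\in M^{\alpha^*}$ to $w^{-1}$, so that $r_\alpha$ and $r_{\alpha^*}$ are preserved.

Two symmetric Frobenius forms on an algebra differ by a central unit. So the resulting isomorphism matches the elements $r_\beta$ of the two decorations up to central units. It therefore suffices to show that
$$
T_A(M)\Big/\Big(\sum_{\beta\in\overline Q_1}u_\beta r_\beta\Big)
$$
is independent, up to isomorphism, of the choice of central units $u_\beta$ at the sources of the arrows $\beta$.

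Assume $Q$ is connected and has an edge. Positive definiteness excludes loops and parallel edges. So $Q$ is the tree underlying a Dynkin diagram, and all its edges but at most one are *simple*, meaning $G_{ij}=G_{ji}=1$. For a simple edge $\alpha$ we have $M^\alpha=A_i=A_j$. There are two ways to change the coefficients without changing the algebra:

* (a) Multiply all $u_\beta$ with source $i$ by one central unit of $A_i$. This does not change the ideal.
* (b) For a simple edge $\alpha$, multiply $u_\alpha$ and $u_{\alpha^*}$ by one central unit. This is achieved by rescaling $M^\alpha$.

Start with the non-simple edge, or with any edge if all are simple. Make both its coefficients $1$ by (a). Then work outwards along the tree. For each new edge, make the coefficient at its inner end $1$ by (b), and then the coefficient at its outer end $1$ by (a). At the end every $u_\beta$ equals $1$. ∎

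*Proof of Theorem A.* Let $\widetilde{\mathcal D}$ be the given decoration over $R=k[[t]]$, and put $\widetilde\Pi=\Pi(\widetilde{\mathcal D})$. The two fibres of $\widetilde{\mathcal D}$ have the same matrices $D$ and $G$. In particular $\mathcal D'$ is Dynkin, so $\Pi(\mathcal D)$ and $\Pi(\mathcal D')$ are Frobenius by Proposition 4.

The construction of $\Pi$ commutes with base change. By Lemma 5, the fibres of $\widetilde\Pi$ are therefore $\Pi(\mathcal D)\otimes_k k((t))$ and $\Pi(\mathcal D')$.

Each $\widetilde\Pi_n$ is a finitely generated $R$-module. Its two fibres have equal dimension by Corollary 3, so it is free. Hence $\widetilde\Pi$ is free, and its rank is finite by Proposition 4.

Finally, lift a Frobenius form on $\widetilde\Pi/t\widetilde\Pi$ to an $R$-linear form on $\widetilde\Pi$. Its Gram determinant is nonzero modulo $t$, hence a unit. So $\widetilde\Pi$ is a Frobenius $R$-algebra. ∎

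**Remark.** Theorem A also covers the reading of the definition in which each bimodule may deform arbitrarily, subject only to being finite free over $R$. To see this, lift the generator $1\otimes1$ or $1$ of the special fibre to an element $p$. For a tensor arrow, $p$ generates the bimodule freely, by Nakayama's lemma and a rank count. For an identity arrow, $p$ is likewise a basis on each side, so $ap=p\sigma(a)$ defines an isomorphism $\sigma$ between the two vertex algebras. Since $Q$ is a forest, we can use these isomorphisms to identify the algebras along all identity arrows, and choose the forms to agree. The family is then a decoration over $R$ as defined above.

## 5. Proof of Theorem B

The first assertion is Corollary 3, and flat degenerations preserve $D$ and $G$. Now let $Q$ be connected.

Suppose first that $\rho\ge2$, and put $s_n=p_nv$. Then $s_{-1}=0<s_0$. By (3), $s_{n+1}-s_n\ge s_n-s_{n-1}$ whenever $s_n>0$. So the $s_n$ increase, and $p_n\neq0$ for all $n\ge0$. Thus $H_{n+1}=H_nG-H_{n-1}$ for all $n\geq0$, which says that
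$$
H(z)(1-Gz+z^2)=D.
$$

In the Dynkin case the same recursion holds for $0\le n\le N$, and $H_n=0$ for $n>N$. Therefore
$$
H(z)(1-Gz+z^2)=D+z^{N+2}H_N .
$$
Let $\Sigma=(m_{ij})$ be the matrix from the proof of Proposition 4, so that $H_N=\Sigma D$. Each column of $\Sigma$ has a single nonzero entry, equal to $1$, and no row is zero. So $\Sigma$ is the matrix of a permutation $\nu$, with $m_{i,\nu(i)}=1$. Moreover $\nu=\nu^{-1}$, because $H_N$ is $D$ times a polynomial in $G$ and is therefore symmetric.

For $y\in\Pi_N$ we have $e_iy=ye_{\nu(i)}$. Hence $\Lambda(e_iy)=\Lambda(ye_{\nu(i)})$ for all $y\in\Pi$. So the Nakayama automorphism of $\Lambda$ sends $e_i$ to $e_{\nu(i)}$. ∎

**Example.** In type $G_2$ we have $D=\operatorname{diag}(1,3)$ and $G^2=3$. The nonzero $H_n$ are $D,\ DG,\ 2D,\ DG,\ D$. The graded dimensions are thus $4,6,8,6,4$, as computed in [K, §5.1].

## 6. The moment map

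This section is independent of the rest and condenses Kaplan's trace computation.

Fix free right modules $V_i=A_i^{n_i}$. Let $\mathsf G=\prod\operatorname{Aut}_{A_i}(V_i)$, with Lie algebra $\mathfrak g=\bigoplus\operatorname{Mat}_{n_i}(A_i)$. Put $\tau(\xi)=\sum_i\lambda_i(\operatorname{tr}\xi_i)$. The invariant perfect pairing $\tau(\xi\eta)$ identifies $\mathfrak g$ with $\mathfrak g^*$.

A representation $X$ of the decorated double on $V$ is given by the actions $X_\beta:V_i\to V_j$ of the generators of the bimodules $M^\beta$. These are arbitrary $k$-linear maps for tensor arrows and arbitrary $A_i$-linear maps for identity arrows. Pair maps on opposite arrows by
$$
\langle Y,Z\rangle=\operatorname{tr}_k(YZ)\quad\text{(tensor arrow)},\qquad \langle Y,Z\rangle=\tau(YZ)\quad\text{(identity arrow)}.
$$
These pairings are perfect, symmetric and $\mathsf G$-invariant. They identify the space of all $X$ with $T^*\operatorname{Rep}_V(Q,\mathcal D)$.

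**Theorem C** (Kaplan [K, §§1, 3]). *The zero fibre of the moment map $\mu:T^*\operatorname{Rep}_V(Q,\mathcal D)\to\mathfrak g^*$ is $\operatorname{Rep}_V\Pi$. Hence $\operatorname{Rep}_V\Pi/\!/\mathsf G=\mu^{-1}(0)/\!/\mathsf G$.*

*Proof.* Write $X(r_\beta)$ for the action of $r_\beta$. It lies in $\mathfrak g$ because $r_\beta$ commutes with $A$. We claim that for $\beta:i\to j$ and $\xi\in\mathfrak g$,
$$
\tau\big(X(r_\beta)\xi\big)=\langle X_{\beta^*},X_\beta\xi_i\rangle .
$$
For an identity arrow this is the definition.

For a tensor arrow, put $\psi=X_{\beta^*}X_\beta\xi_i$. Then $X(r_\beta)\xi$ sends $w\in V_i$ to $\sum_l\psi(wc_l)c^l$. Let $(w_s)$ be the standard $A_i$-basis of $V_i$. The left side of the claim equals
$$
\sum_{s,l}\lambda_i\big(\psi(w_sc_l)_s\,c^l\big),
$$
where the outer subscript $s$ denotes the $s$th entry. This is $\operatorname{tr}_k\psi$, computed in the $k$-basis $(w_sc_l)$, and the claim follows.

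The moment map of a cotangent lift is $\mu(q,p)(\xi)=p(\xi\cdot q)$. Therefore
$$
\mu(X)(\xi)=\sum_{(\alpha:i\to j)\in Q_1}\langle X_{\alpha^*},\,\xi_jX_\alpha-X_\alpha\xi_i\rangle=-\tau\big(X(r)\xi\big).
$$
So $\mu(X)=0$ and $X(r)=0$ are the same equations. ∎
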